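\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmlower}{Theorem~\ref{thm_lower}}
\newtheorem*{thmgrid}{Theorem~\ref{thm_grid}}
\newtheorem*{thmoverlap}{Theorem~\ref{thm_overlap}}
\DeclareMathOperator{\vis}{visible}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{The Visible Surface Area of an Arrangement of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n$ distinct opaque unit balls in $\R^d$ are stacked in some order, their {\em visible surface area} is the total measure of the parts of their boundaries not covered by earlier balls. For every fixed $d\ge2$, we prove that some order has visible surface area $\Omega(n^{2/(d+1)})$, with no assumption on the centers. We also prove that no order does better, up to a constant factor, for a sufficiently small cubic grid. Nivasch, Pach, and Tardos obtained these bounds in the plane, the lower one for dense sets of centers.

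As a consequence, if no point lies in more than $c\le n$ balls, then the visible surface area that can be guaranteed is $\Theta(n/c^{(d-1)/(d+1)})$.
\end{abstract}

\section{Introduction}

A symbol map displays data by drawing opaque disks at prescribed places. Where the disks overlap, the legibility of the map depends on which of them lie in front. Cabello, Haverkort, van Kreveld, and Speckmann~\cite{CaH10} proposed to judge a drawing by how much of the boundaries remains in sight. This paper determines, up to a constant factor and in every dimension, how much can be guaranteed for congruent balls.

Fix $d\ge2$, and let $\B$ be a collection of $n$ distinct closed unit balls in $\R^d$. A {\em stacking order} is a bijection $f:\B\to\{1,\ldots,n\}$. A boundary point of a ball is {\em visible} if it belongs to no earlier ball. The {\em visible surface area} $\vis(\B,f)$ is the total $(d-1)$-dimensional measure of the visible points; for $d=2$ it is the visible perimeter. Put
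$$v_d(n)=\inf_{|\B|=n}\max_f\vis(\B,f).$$
Throughout the paper, the constants hidden in $O$, $\Omega$, and $\Theta$ depend only on $d$, unless stated otherwise.

Cabello {\em et al.}\ observed that the monotone subsequence theorem of Erd\H os and Szekeres~\cite{ErSz35} gives $v_2(n)=\Omega(n^{1/2})$, and they asked whether $v_2(n)$ is linear (see~\cite{NiPT14}). Nivasch, Pach, and Tardos~\cite{NiPT14} showed that it is not: a small square grid gives $v_2(n)=O(n^{2/3})$. They proved a matching lower bound when the set of centers is {\em dense}, meaning that its {\em spread}, the ratio of its largest to its smallest distance, is $O(n^{1/2})$. For spread $s$ their method gives $\Omega(n/s^{2/3})$, which improves on $n^{1/2}$ only for $s=o(n^{3/4})$. G\"artner {\em et al.}~\cite{GaK23} later studied a variant in which the symbols may be displaced. We know of no earlier work on the case $d\ge3$.

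For a finite set $P\subset\R^d$, let $\B(P)$ be the collection of unit balls centered at its points. We identify the orders of $P$ with the stacking orders of $\B(\eps P)$, for every $\eps>0$. Given an order $f$, call $p\in P$ a {\em record} in the direction $u\in\R^d$ if $u\cdot p>u\cdot q$ for every $q$ that precedes $p$. Let $\rec(P,f,u)$ be the number of records. The following lemma is the $d$-dimensional form of \cite[Lemmas 1 and 7]{NiPT14}, where the integral appears as a sum of external angles.

\begin{lem}\label{lem_records}
For every finite set $P\subset\R^d$ and every order $f$,
$$\vis(\B(P),f)\ \ge\ \lim_{\eps\to0}\vis(\B(\eps P),f)\ =\ \int_{S^{d-1}}\rec(P,f,u)\,du.$$
\end{lem}

Thus the task is to order a point set so that a random linear function has many records. Our main result extends \cite[Theorem 4]{NiPT14} from dense planar sets to all sets in all dimensions.

\begin{thm}\label{thm_lower}
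Let $d\ge2$. Every $n$-element set $P\subset\R^d$ has an order $f$ with
$$\vis(\B(P),f)=\Omega(n^{2/(d+1)}).$$
\end{thm}

For $d=2$, the grid bound \cite[Theorem 5]{NiPT14} shows that this is best possible. We prove the corresponding bound in all higher dimensions.

\begin{thm}\label{thm_grid}
Let $d\ge3$, $n=k^d$, and $G_n=\{1,\ldots,k\}^d$. Every order $f$ of $G_n$ satisfies
$$\lim_{\eps\to0}\vis(\B(\eps G_n),f)=O(n^{2/(d+1)}).$$
\end{thm}

An order of a subset of the grid extends to the whole grid without losing records, so the upper bound on $v_d(n)$ holds for all $n$. Hence
$$v_d(n)=\Theta(n^{2/(d+1)})\qquad\text{for every }d\ge2.$$
The same follows for arrangements of bounded overlap, which were related to $v_2$ in \cite[Theorem 6]{NiPT14}.

\begin{thm}\label{thm_overlap}
Let $1\le c\le n$ be integers, and let $\B$ consist of $n$ distinct unit balls in $\R^d$, with no point in more than $c$ of them. Then some stacking order $f$ satisfies
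$$\vis(\B,f)=\Omega\bigl(n/c^{(d-1)/(d+1)}\bigr).$$
For all $n$ and $c$, this is best possible up to a constant factor.
\end{thm}

Several of our tools come from elsewhere. The proof of Theorem~\ref{thm_lower} starts from a power diagram with cells of equal volume, whose existence goes back to Alexandrov; see \cite{AuHA98} and~\cite{GuL16}. We study it through the sections of a convex function and their John ellipsoids, as in Caffarelli's regularity theory~\cite{Caf92}, and one step is a sampling argument in the style of Clarkson and Shor~\cite{ClS89}. The proof of Theorem~\ref{thm_grid} keeps the idea of~\cite{NiPT14} that records must be paid for by the growth of the convex hull. To measure this growth, we use the logarithmic Laplace transform and the change of variables given by its gradient, as do Gromov~\cite{Gr90} and Klartag~\cite{Kl06}.

Section~2 proves Lemma~\ref{lem_records} and three auxiliary lemmas. Theorems~\ref{thm_lower}, \ref{thm_grid}, and~\ref{thm_overlap} are proved in Sections~3, 4, and~5, respectively. Section~6 contains some remarks and questions.

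\section{Records, and How to Combine Orders}

Let $B$ and $D$ be the closed unit balls about the origin in $\R^d$ and $\R^{d-1}$, respectively. A {\em convex body} is a compact convex set with nonempty interior. By John's theorem~\cite{Jo48}, a convex body in $\R^m$ contains an ellipsoid, its {\em John ellipsoid}, whose $m$-fold dilate about its center contains the body. For an ellipsoid $E$, we write $\frac12E$ for the concentric copy of half the size.

\begin{proof}[Proof of Lemma~\ref{lem_records}]
For a unit vector $u$, the point $\eps p+u$ lies outside $\eps q+B$ if and only if $u\cdot(q-p)<\eps|q-p|^2/2$. As $\eps$ decreases to $0$, the set of $u$ for which $\eps p+u$ is visible therefore decreases to
$$\{u\in S^{d-1}: u\cdot q\le u\cdot p\text{ for all $q$ preceding $p$}\}.$$
Up to a null set, these are the directions in which $p$ is a record. Now sum over $p$.
\end{proof}

For the lower bound we use only the directions $(x,1)$ with $x\in D$. Define
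$$W(P)=\max_f\int_D\rec(P,f,(x,1))\,dx,\qquad w(n)=\inf_{|P|=n}W(P).$$
Appending points to an order destroys no record, so $W(P')\le W(P)$ whenever $P'\subset P$. The radial projection of $D\times\{1\}$ to the sphere has Jacobian at least $2^{-d/2}$, so Lemma~\ref{lem_records} gives
\begin{equation}\label{eq_chart}
\max_f\vis(\B(P),f)\ge2^{-d/2}W(P).
\end{equation}

The next lemma says that groups of points that do not obstruct each other can be reordered independently, even if they are interleaved.

\begin{lem}\label{lem_combine}
Let $Q_1,\ldots,Q_m\subset\R^d$ be disjoint nonempty finite sets, let $f$ be an order of their union $Q$, and let $U_1,\ldots,U_m\subset D$ be convex bodies. Suppose that $(x,1)\cdot q<(x,1)\cdot p$ whenever $p\in Q_j$, $x\in U_j$, and $q\in Q\setminus Q_j$ precedes $p$. Then
$$W(Q)=\Omega\Bigl(\sum_j w(|Q_j|)\vol U_j\Bigr).$$
\end{lem}

\begin{proof}
The John ellipsoid of $U_j$ has the form $b+MD$, where $M$ is a matrix with $|\det M|=\Omega(\vol U_j)$. The invertible linear map $\Lambda(x,t)=(Mx+tb,t)$ satisfies $(b+Mx,1)\cdot p=(x,1)\cdot\Lambda^\top p$. An optimal order of $\Lambda^\top Q_j$ thus gives an order $f_j$ of $Q_j$ with
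$$\int_{U_j}\rec(Q_j,f_j,(x,1))\,dx\ge|\det M|\,w(|Q_j|).$$

For $p\in Q_j$, put
$$\hat f(p)=\max\{f(p'):p'\in Q_j,\ f_j(p')\le f_j(p)\}.$$
Sort $Q$ by $\hat f$. Ties occur only within a single $Q_j$, and we break them by $f_j$. The new order agrees with $f_j$ on $Q_j$.

Let $u=(x,1)$ with $x\in U_j$, and let $p$ be a record of $(Q_j,f_j)$ in the direction $u$. Take the point $p'\in Q_j$ with $f(p')=\hat f(p)$. If $q\notin Q_j$ precedes $p$ in the new order, then $f(q)\le\hat f(q)<f(p')$, and so $u\cdot q<u\cdot p'\le u\cdot p$. Hence $p$ is also a record of $Q$ in the new order. Integrating and summing over $j$ finishes the proof.
\end{proof}

Such groups will be supplied by the following combinatorial statement.

\begin{lem}\label{lem_groups}
Let $T$ be a positive integer, let $s\ge1$, and let $L$ be a nonempty finite set. Suppose that for each $j\in L$ we are given sets
$$j\in N_0(j)\subset N_1(j)\subset\cdots\subset N_T(j)\subset L,\qquad|N_T(j)|\le s.$$
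Then there are $t\in\{0,\ldots,T-1\}$, a set $J\subset L$, and nonempty sets $I_j\subset N_t(j)$, $j\in J$, such that $I_{j'}\cap N_{t+1}(j)=\emptyset$ for all distinct $j,j'\in J$, and
$$\sum_{j\in J}|I_j|\ge2^{-T-3}s^{-1/T}|L|.$$
\end{lem}

\begin{proof}
Put $Y_T=L$. Given $Y_t$, let $\sigma_t$ be the average of $|N_t(j)\cap Y_t|$ over $j\in Y_t$. If $t\ge1$, let $Y_{t-1}$ consist of the elements of $Y_t$ that lie in $N_t(j)$ for at most $2\sigma_t$ indices $j\in Y_t$. Double counting shows that $|Y_{t-1}|\ge|Y_t|/2$. Since $1\le\sigma_t\le s$ for all $t$, some $t<T$ satisfies $\sigma_t\ge s^{-1/T}\sigma_{t+1}$.

Put each element of $Y_t$ into $J$ independently with probability $q=1/(4\sigma_{t+1})$. For $j\in J$, let
$$I_j=(N_t(j)\cap Y_t)\setminus\bigcup_{j'\in J\setminus\{j\}}N_{t+1}(j').$$
Given $j\in Y_t$ and $i\in N_t(j)\cap Y_t$, the probability that $j\in J$ and $i\in I_j$ is at least $q(1-2\sigma_{t+1}q)=q/2$. The expectation of $\sum|I_j|$ is therefore at least $|Y_t|\sigma_tq/2\ge2^{-T-3}s^{-1/T}|L|$. Take an outcome that reaches this value, and drop the indices $j$ with $I_j=\emptyset$.
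\end{proof}

We also need two standard facts about affine functions.

\begin{lem}\label{lem_affine}
There is a constant $C_0\ge1$, depending only on $d$, such that the following holds for every convex body $S\subset\R^d$ with John ellipsoid $E$ and every affine function $\psi$.
\begin{itemize}
\item[(i)] If $\psi\ge0$ on $E$, then $\max_E\psi\le4\psi(y)$ for every $y\in\frac12E$.
\item[(ii)] If $S'\supset S$ is a convex body with $\vol S'\le2\vol S$, then $\max_{S'}|\psi|\le C_0\max_E|\psi|$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $E=B$. Write $\psi(y)=b+z\cdot y$, so that $\max_E|\psi|=|b|+|z|$. In (i) we have $|z|\le b$, whence $\psi(y)\ge b/2$ and $\max_E\psi\le2b$. In (ii), for any nonzero $y\in S'$, the cone with apex $y$ over $B\cap y^\perp$ lies in $S'$. Thus $|y|\vol D/d\le2d^d\vol B$, so that $|y|=O(1)$.
\end{proof}

\section{Good Stacking Orders for Arbitrary Sets}

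This section proves the lower bound.

\begin{thmlower}
Let $d\ge2$. Every $n$-element set $P\subset\R^d$ has an order $f$ with
$$\vis(\B(P),f)=\Omega(n^{2/(d+1)}).$$
\end{thmlower}

The plan is as follows. We assign to each point a cell of a power diagram, and order the cells as seen from a random viewpoint. We would like a typical point to be a record throughout a cap of directions of radius about $n^{-1/(d+1)}$. A union bound over the possible obstructions is too wasteful, since these may come in large clusters. We therefore examine all scales in turn. At each scale, the points whose clusters are small must be few, since otherwise reordering the clusters by induction would already give too many records. We delete these points. An obstruction by any remaining point then brings a whole large cluster with it, and this is unlikely.

Set
$$\gamma=\frac2{d+1},\quad T=15d,\quad\theta=\frac1T,\quad A=1+7^TC_0,\quad A'=2(2A)^T.$$
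Three more constants, depending only on $d$, are chosen in the following order: a large positive integer $r_0$, a small $\kappa\in(0,1)$, and a small $c_*>0$. {\em The constants hidden in $O$ and $\Omega$ below do not depend on $r_0$, $\kappa$, or $c_*$.}

By (\ref{eq_chart}), it suffices to prove that $w(n)\ge c_*n^\gamma$. We use induction on $n$. The case $n=1$ holds if $c_*\le\vol D$. Let $n\ge2$, assume the bound for all smaller sets, and suppose for a contradiction that $P=\{p_1,\ldots,p_n\}$ satisfies
\begin{equation}\label{eq_contra}
W(P)<c_*n^\gamma.
\end{equation}
Put $\delta=n^{-1/(d+1)}$, so that $n\delta^{d+1}=1$ and $n\delta^{d-1}=n^\gamma$.

\paragraph{Cells and sections.}
Let $\lambda$ be the uniform probability measure on $B$. Since the $p_i$ are distinct, there are affine functions $\ell_i(y)=p_i\cdot y+b_i$ such that, with $g=\max_i\ell_i$, each of the cells
$$V_i=\{y\in B:\ell_i(y)=g(y)\}$$
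has $\lambda(V_i)=1/n$. This is the case of equal masses in \cite[Theorem 1.2]{GuL16}; see also~\cite{AuHA98}. The cells cover $B$ and overlap only in null sets. For $h\ge0$, consider the {\em section}
$$S_j(h)=\{y\in B:g(y)-\ell_j(y)\le h\}.$$
These convex bodies grow from $V_j$ to $B$ as $h$ increases. Their measure is continuous in $h$, because for $h>0$ the set $\{g-\ell_j=h\}$ lies in finitely many hyperplanes.

For integers $r\ge r_0$, put
$$m_r=2^r\delta^d,\qquad s_r=2^{(1+2\theta)r},$$
and call $r$ a {\em level} if $m_r\le1$. (For small $n$ there may be no levels.) Every level satisfies $m_r>1/n$ and $s_r\le n^{(1+2\theta)d/(d+1)}<n$. For a level $r$, let $h_j^r$ be the least $h$ with $\lambda(S_j(h))=m_r$, and let $E_j^r$ be the John ellipsoid of $S_j(h_j^r)$.

\paragraph{A random viewpoint.}
Choose points $y_i\in V_i$ for $1\le i\le n$ and $a\in B-(0,\ldots,0,4)$, uniformly and independently. For a fixed point $z$ and unit vector $\nu$, we have
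\begin{equation}\label{eq_slab}
\Pr\bigl[\,|\nu\cdot(z-a)|\le t\,\bigr]=O(t).
\end{equation}

For $y\in B$, we can write $y-a=t(x,1)$ with $2\le t\le6$ and $x\in D$. Put $\Pi(y)=x$. This central projection maps convex bodies in $B$ to convex bodies in $D$. Let $Z\subset B$ be a compact convex set that lies in a hyperplane with unit normal $\nu$, and let $z\in Z$. The cone with apex $a$ over $Z$ is contained in $\{a+t(x,1):0\le t\le6,\ x\in\Pi(Z)\}$. Comparing volumes, we get
\begin{equation}\label{eq_proj}
\vol\Pi(Z)\ge6^{-d}\,|\nu\cdot(z-a)|\,\vol_{d-1}Z.
\end{equation}

Order the indices by nonincreasing $\ell_i(a)$, breaking ties arbitrarily. Say that $k$ {\em blocks} $i$ at $y\in B$ if $k$ precedes $i$ and $(y-a)\cdot p_k\ge(y-a)\cdot p_i$. In a subset of $P$ with the induced order, $p_i$ is a record in the direction $(\Pi(y),1)$ exactly when no member of the subset blocks it at $y$. From the identity
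\begin{equation}\label{eq_identity}
(y-a)\cdot(p_k-p_i)=(\ell_k-\ell_i)(y)-(\ell_k-\ell_i)(a)
\end{equation}
we see that if $k$ blocks $i$ at $y$, then
\begin{equation}\label{eq_block}
0\le(\ell_k-\ell_i)(a)\le(\ell_k-\ell_i)(y).
\end{equation}

For $r\ge r_0$ and $j\ne i$, say that $j$ is {\em $r$-near} to $i$ if both of the following hold:
\begin{itemize}
\item[(a)] $y_i\in S_j(h)$ for some $h$ with $\lambda(S_j(h))\le A'm_r$;
\item[(b)] $|(y_i-a)\cdot(p_i-p_j)|\le4A\,2^{\theta r}\kappa\delta\,|p_i-p_j|$.
\end{itemize}

\begin{lem}\label{lem_typical}
If $r_0$ is large enough and $\kappa$ is small enough in terms of $r_0$, then there are a choice of $a,y_1,\ldots,y_n$ and a set $X$ of at least $n/2$ indices such that every $i\in X$ has the following properties.
\begin{itemize}
\item[(i)] No index is $r_0$-near to $i$.
\item[(ii)] For every level $r$, fewer than $s_r/2$ indices are $r$-near to $i$.
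\item[(iii)] For every level $r$, we have $\vol\Pi(\frac12E_i^r)=\Omega(2^{-\theta r}m_r^{(d-1)/d})$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $j$ and $r$. The sections $S_j(h)$ are nested, so (a) confines $y_i$ to a set of measure at most $A'm_r$ that does not depend on $i$. Since all cells have measure $1/n$, the expected number of indices $i$ satisfying (a) is at most $A'nm_r$. Given the points $y_i$, condition (b) has probability $O(2^{\theta r}\kappa\delta)$, by (\ref{eq_slab}). So the expected number of pairs $(i,j)$ in which $j$ is $r$-near to $i$ is
$$O(n^2m_r2^{\theta r}\kappa\delta)=O(\kappa\,2^{(1+\theta)r}n).$$
In expectation, then, (i) fails for $O(\kappa2^{(1+\theta)r_0}n)$ indices, and (ii) fails at level $r$ for $O(2^{-\theta r}n)$ indices.

Let $z$ be the center of $\frac12E_i^r$, and let $\nu$ be the direction of its shortest axis. This ellipsoid has volume $\Omega(m_r)$, so its central section orthogonal to $\nu$ has $(d-1)$-dimensional volume $\Omega(m_r^{(d-1)/d})$. By (\ref{eq_proj}), property (iii) holds at level $r$ unless $|\nu\cdot(z-a)|<2^{-\theta r}$. Since $z$ and $\nu$ do not depend on $a$, this event has probability $O(2^{-\theta r})$.

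Summing over the levels, we find that the expected number of indices that violate some property is $O(2^{-\theta r_0}n+\kappa2^{(1+\theta)r_0}n)$. For suitable $r_0$ and $\kappa$, this is at most $n/2$.
\end{proof}

From now on, $a$, the points $y_i$, and $X$ are fixed as in the lemma.

\paragraph{Deleting small clusters.}
For a level $r$ and $0\le t\le T$, let
$$N_t^r(j)=\bigl\{k:\ |\ell_k-\ell_j|\le7^th_j^r\text{ on }E_j^r\cup\{a\}\bigr\}.$$
Put $X_r=X$ whenever $m_r>1$. Going through the levels in decreasing order, define
$$L_r=\bigl\{j\in X_{r+1}:|N_T^r(j)\cap X_{r+1}|<s_r\bigr\},\qquad X_r=X_{r+1}\setminus L_r.$$

\begin{lem}\label{lem_few}
For every level $r$, we have $|L_r|=O(2^{-\theta r}n)$.
\end{lem}

\begin{proof}
Assume that $L_r\ne\emptyset$. Apply Lemma~\ref{lem_groups} to the sets $N_t^r(j)\cap L_r$, $j\in L_r$, with $s=s_r$. We obtain $t$, $J$, and pairwise disjoint sets $I_j\subset L_r$, each of size at most $s_r$, of total size $\Omega(s_r^{-\theta}|L_r|)$.

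Suppose that $k$ blocks some $i\in I_j$ at a point $y\in\frac12E_j^r$. We claim that $k\in N_{t+1}^r(j)$. Write $h=h_j^r$ and $K=7^t$. On $E_j^r$ we have $\ell_k\le g\le\ell_j+h$ and $\ell_i\ge\ell_j-Kh$. Thus (\ref{eq_block}) gives
$$0\le(\ell_k-\ell_i)(a)\le(\ell_k-\ell_i)(y)\le(K+1)h,$$
and hence $|\ell_k(a)-\ell_j(a)|\le(2K+1)h$. The function $\psi=\ell_j+h-\ell_k$ is nonnegative on $E_j^r$, and $\psi(y)\le(K+1)h$, because $\ell_k(y)\ge\ell_i(y)$. By Lemma~\ref{lem_affine}(i), we have $0\le\psi\le4(K+1)h$ on $E_j^r$. So $|\ell_k-\ell_j|\le(4K+3)h\le7Kh$ there, which proves the claim.

By the claim, such an index $k$ lies in no $I_{j'}$ with $j'\ne j$. Lemma~\ref{lem_combine} therefore applies to the sets $Q_j=\{p_i:i\in I_j\}$ and $U_j=\Pi(\frac12E_j^r)$. Since $|I_j|\le s_r<n$, the induction hypothesis gives $w(|I_j|)\ge c_*s_r^{\gamma-1}|I_j|$. Using Lemma~\ref{lem_typical}(iii), we obtain
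$$W(P)=\Omega\bigl(c_*|L_r|\,s_r^{\gamma-1-\theta}\,2^{-\theta r}m_r^{(d-1)/d}\bigr)=\Omega\bigl(c_*|L_r|\,n^{\gamma-1}2^{\xi r}\bigr),$$
where
$$\xi=\frac{d-1}d-\theta-(1+2\theta)\Bigl(\frac{d-1}{d+1}+\theta\Bigr)\ \ge\ \frac{d-1}{d(d+1)}-4\theta\ \ge\ \frac1{3d}-4\theta\ =\ \theta.$$
When we compare this with (\ref{eq_contra}), the factor $c_*$ cancels, and the lemma follows.
\end{proof}

Let $r$ be a level and $j\ne i$. Say that $j$ {\em threatens $i$ at level $r$} if there is an $h$ with $m_r\le\lambda(S_j(h))<2m_r$ and
\begin{equation}\label{eq_threat}
y_i\in S_j(h),\qquad|\ell_i(a)-\ell_j(a)|\le h\le2^{\theta r}\kappa\delta\,|p_i-p_j|.
\end{equation}

\begin{lem}\label{lem_threat}
For every level $r$, no element of $X_r$ threatens another element of $X_r$ at level $r$.
\end{lem}

\begin{proof}
Otherwise, let $r$ be the largest level at which the statement fails, and take $i,j\in X_r$ and $h$ as in the definition. Note that $h\ge h_j^r$. We show that every $k\in N_T^r(j)\cap X_{r+1}$ is $r$-near to $i$ or to $j$. By Lemma~\ref{lem_typical}(ii), there are then fewer than $s_r$ such indices $k$. This means that $j\in L_r$, which contradicts $j\in X_r$.

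By Lemma~\ref{lem_affine}(ii), applied to $S_j(h_j^r)\subset S_j(h)$, we have $|\ell_k-\ell_j|\le7^TC_0h$ on $S_j(h)$. Hence $S_j(h)\subset S_k(Ah)$. Choose $i'\in\{i,j\}$ with $|p_{i'}-p_k|\ge|p_i-p_j|/2$; in particular, $i'\ne k$. Both $y_i$ and $y_j$ lie in $S_j(h)$, and $|\ell_j(a)-\ell_k(a)|\le7^Th$. So (\ref{eq_threat}) yields
\begin{equation}\label{eq_pass}
y_{i'}\in S_k(Ah),\qquad|\ell_{i'}(a)-\ell_k(a)|\le Ah\le2A\,2^{\theta r}\kappa\delta\,|p_{i'}-p_k|.
\end{equation}

Let $r'\ge r$ be the level with $m_{r'}\le\lambda(S_k(Ah))<2m_{r'}$. If $2^{\theta(r'-r)}\ge2A$, then $r'>r$, and by (\ref{eq_pass}) the index $k$ threatens $i'$ at level $r'$. As $k,i'\in X_{r+1}\subset X_{r'}$, this contradicts the choice of $r$. Therefore
$$\lambda(S_k(Ah))<2(2A)^Tm_r=A'm_r,$$
which is condition (a) for $k$ to be $r$-near to $i'$. Moreover, $\ell_{i'}(y_{i'})=g(y_{i'})$, so that $0\le(\ell_{i'}-\ell_k)(y_{i'})\le Ah$. By (\ref{eq_identity}) and (\ref{eq_pass}),
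$$|(y_{i'}-a)\cdot(p_{i'}-p_k)|\le2Ah\le4A\,2^{\theta r}\kappa\delta\,|p_{i'}-p_k|,$$
which is condition (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
By Lemma~\ref{lem_few}, if $r_0$ is large enough, then
$$|X_{r_0}|\ge n/2-O(2^{-\theta r_0}n)\ge n/4.$$
Let $i\in X_{r_0}$, and let $y\in B$ satisfy $|y-y_i|\le\kappa\delta$. We claim that no $j\in X_{r_0}$ blocks $i$ at $y$.

Suppose that $j$ does, and put $h=\kappa\delta|p_i-p_j|$. By (\ref{eq_block}), and since $y_i\in V_i$,
$$0\le(\ell_j-\ell_i)(a)\le(\ell_j-\ell_i)(y)\le(\ell_j-\ell_i)(y_i)+h\le h.$$
It follows that $y_i\in S_j(h)$ and $|\ell_i(a)-\ell_j(a)|\le h$. If $\lambda(S_j(h))\ge m_{r_0}$, then $j$ threatens $i$ at some level $r$. As $X_{r_0}\subset X_r$, this contradicts Lemma~\ref{lem_threat}. If $\lambda(S_j(h))<m_{r_0}$, then $j$ is $r_0$-near to $i$, because $|(y_i-a)\cdot(p_i-p_j)|\le2h$ by (\ref{eq_identity}). This contradicts Lemma~\ref{lem_typical}(i), and the claim is proved.

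The points $y$ covered by the claim include a ball of radius $\kappa\delta/2$. Apply (\ref{eq_proj}) to the central section of this ball orthogonal to the last coordinate axis. We find that $p_i$ is a record of $\{p_j:j\in X_{r_0}\}$ in the direction $(x,1)$ for a set of $x\in D$ of volume $\Omega((\kappa\delta)^{d-1})$. Summing over $i$, we get
$$W(P)=\Omega(n\kappa^{d-1}\delta^{d-1})=\Omega(\kappa^{d-1}n^\gamma).$$
If $c_*$ is small enough in terms of $\kappa$ and $d$, this contradicts (\ref{eq_contra}). The induction is complete.
\end{proof}

\section{The Grid Is Extremal in Every Dimension}

We turn to the upper bound.

\begin{thmgrid}
Let $d\ge3$, $n=k^d$, and $G_n=\{1,\ldots,k\}^d$. Every order $f$ of $G_n$ satisfies
$$\lim_{\eps\to0}\vis(\B(\eps G_n),f)=O(n^{2/(d+1)}).$$
\end{thmgrid}

We first show that a set can have many records only if many of its points crowd into small thin slabs. Logarithms are natural.

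\begin{lem}\label{lem_upper}
Let $0<R\le N$ and $\eta=R^2/N$, and let $P\subset NB$ have $n$ elements. For $u\in B$, put
$$\alpha(u)=\max_{p\in P}\bigl|\{q\in P:|q-p|\le R,\ |u\cdot(q-p)|\le\eta\}\bigr|.$$
Then every order $f$ of $P$ satisfies
$$\int_B\rec(P,f,u)\,du=O\Bigl(H\int_B\alpha(u)^2\,du\Bigr),\qquad\text{where }H=\frac N\eta+\log n.$$
\end{lem}

\begin{proof}
List the points as $p_1,\ldots,p_n$ according to $f$. We insert them gradually: at time $t\in[1,n]$, the point $p_j$ has weight $\omega_j(t)=\min(1,\max(0,t-j+1))$. For $u\in\R^d$, put
$$Z_t(u)=\sum_j\omega_j(t)e^{u\cdot p_j/\eta},\qquad F_t(u)=\eta\log Z_t(u).$$
Let $\mu=\mu_{t,u}$ be the probability measure that gives $p_j$ the mass $\omega_j(t)e^{u\cdot p_j/\eta}/Z_t(u)$. Let $\bar p$ be its mean and $\Sigma$ its covariance matrix. Differentiation gives $\nabla F_t=\bar p$ and $\nabla^2F_t=\Sigma/\eta$, so $F_t$ is convex and $|\nabla F_t|\le N$. For $i-1<t<i$, define
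$$\rho(t,u)=\frac{\partial_tF_t(u)}\eta=\frac{e^{u\cdot p_i/\eta}}{Z_t(u)},\qquad\Delta(t,u)=\det\Bigl(I+\frac\Sigma{R^2}\Bigr).$$
Since $F_n(u)-F_1(u)\le2N|u|+\eta\log n$, we have
\begin{equation}\label{eq_budget1}
\int_1^n\rho(t,u)\,dt=O(H)\qquad\text{for every }u\in B.
\end{equation}

Next we show that
\begin{equation}\label{eq_budget2}
\int_1^n\int_B\rho\,\Delta\,du\,dt=O(H).
\end{equation}
Consider
$$\Phi_t(z)=\min_{u\in\R^d}\Bigl(F_t(u)+\frac N2|u|^2-z\cdot u\Bigr).$$
The minimum is attained at a unique point $u_t(z)$. The map $u_t$ is the inverse of the diffeomorphism $u\mapsto\nabla F_t(u)+Nu$, whose Jacobian is $N^d\Delta$. This diffeomorphism maps $B$ into $2NB$, and $|u_t(z)|\le3$ for $z\in2NB$. The function $\Phi_t(z)$ is continuous in $t$. For noninteger $t$, the implicit function theorem and the stationarity of the minimizer give $\partial_t\Phi_t(z)=\eta\rho(t,u_t(z))\ge0$. Changing variables, we obtain
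$$\eta N^d\int_1^n\int_B\rho\,\Delta\,du\,dt\le\int_{2NB}\bigl(\Phi_n(z)-\Phi_1(z)\bigr)\,dz.$$
The integrand on the right is at most $(F_n-F_1)(u_1(z))\le6N+\eta\log n$. This proves (\ref{eq_budget2}).

Now suppose that $i\ge2$, that $p_i$ is a record in the direction $u\in B$, and that $i-1<t<i$. The quadratic function $z\mapsto(z-\bar p)^\top(\Sigma+R^2I)^{-1}(z-\bar p)$ has mean at most $d$ with respect to $\mu$. By Markov's inequality, the ellipsoid on which it is at most $2d$ has mass at least $1/2$. The semiaxes of this ellipsoid are at least $R$, and their product is $O(R^d\sqrt\Delta)$. It can therefore be covered by $O(\sqrt\Delta)$ cubes of diameter $R$.

Since $p_i$ is a record, every point $p_j$ of positive mass satisfies
$$m\eta\le u\cdot(p_i-p_j)<(m+1)\eta$$
for some integer $m\ge0$, and then its mass is at most $\rho e^{-m}$. For each $m$, a cube contains at most $\alpha(u)$ such points. Consequently,
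$$\frac12\le O(\sqrt\Delta)\,\alpha\rho\sum_{m\ge0}e^{-m}=O(\rho\alpha^2+\rho\Delta).$$
Integrating over $t$, we get
$$\rec(P,f,u)\le1+O\Bigl(\int_1^n(\rho\alpha^2+\rho\Delta)\,dt\Bigr).$$
Integrate over $u\in B$ and apply (\ref{eq_budget1}) and (\ref{eq_budget2}). As $\alpha\ge1$ and $H\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_grid}]
Apply Lemma~\ref{lem_upper} with $N=k\sqrt d$ and $R=N^{1/(d+1)}$. Then $\eta=R^{1-d}$ and $H=R^{2d}+\log n=O(n^{2/(d+1)})$. The number of records is unchanged when $u$ is multiplied by a positive scalar. By Lemma~\ref{lem_records}, it is thus enough to show that $\int_B\alpha^2=O(1)$.

For $z\in\Z^d$ with $0<|z|\le R$, let $K_z=\{u\in B:|u\cdot z|\le\eta\}$. Then $\alpha(u)-1$ is at most the number of slabs $K_z$ that contain $u$. So it suffices to prove that
$$\sum_{z,z'}\vol(K_z\cap K_{z'})=O(1).$$

Consider first the parallel pairs. By symmetry, we may write $z=mz_0$ and $z'=m'z_0$, where $z_0$ is primitive and $1\le|m'|\le m\le R/|z_0|$. We have $\vol K_z=O(\eta/(m|z_0|))$. Summing over $m'$ and $m$ gives $O(\eta R/|z_0|^2)$. Since $d\ge3$, summing over $z_0$ gives $O(\eta R^{d-1})=O(1)$.

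For the other pairs, $\vol(K_z\cap K_{z'})=O(\eta^2/|z\wedge z'|)$, where $|z\wedge z'|\ge1$ is the area of the parallelogram spanned by $z$ and $z'$. Fix $z$. There are $O(R)$ vectors $z'$ within distance $1$ of the line $\R z$. For $1\le2^m\le R$, there are $O(R\,2^{m(d-1)})$ vectors $z'$ whose distance from this line is between $2^m$ and $2^{m+1}$. Using $d\ge3$ again, we get
$$\sum_{z'}\frac1{|z\wedge z'|}=O\Bigl(R+\frac R{|z|}\sum_{1\le2^m\le R}2^{m(d-2)}\Bigr)=O\Bigl(\frac{R^{d-1}}{|z|}\Bigr).$$
After summing over $z$, these pairs contribute $O(\eta^2R^{2d-2})=O(1)$ as well.
\end{proof}

\section{Balls with Bounded Overlap}

With the order of $v_d$ known, the last theorem follows by localization, as in \cite[Section 5]{NiPT14}.

\begin{thmoverlap}
Let $1\le c\le n$ be integers, and let $\B$ consist of $n$ distinct unit balls in $\R^d$, with no point in more than $c$ of them. Then some stacking order $f$ satisfies
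$$\vis(\B,f)=\Omega\bigl(n/c^{(d-1)/(d+1)}\bigr).$$
For all $n$ and $c$, this is best possible up to a constant factor.
\end{thmoverlap}

\begin{proof}
Partition $\R^d$ into a grid of half-open cubes of diameter $1$. The balls centered in one cube have a common point, so there are at most $c$ of them. Color the cubes periodically with $O(1)$ colors, so that cubes of the same color are at distance greater than $2$. Some color class contains $\Omega(n)$ centers.

Order the balls centered in each cube of this class by Theorem~\ref{thm_lower}, concatenate these orders, and put the remaining balls last. Balls from different cubes of the class are disjoint. A cube with $k\le c$ centers thus contributes $\Omega(k^\gamma)=\Omega(kc^{\gamma-1})$, where $\gamma=2/(d+1)$. The total is $\Omega(nc^{\gamma-1})$, as required.

For the converse, write $n$ as a sum of $\lceil n/c\rceil$ positive integers, each at most $c$. For each summand, take a collection of that many balls whose visible surface area is $O(c^\gamma)$ in every order, and place these collections far apart.
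\end{proof}

\section{Concluding remarks}

\noindent{\bf A.} Theorem~\ref{thm_lower} also holds for distinct translates of any convex body $K$ with a $C^2$ boundary of positive curvature, with a constant depending on $K$. Indeed, the proof gives an order with $\Omega(n^{2/(d+1)})$ records on average. If $p$ is a record in the direction $u$, then the boundary point of $K+p$ with outer normal $u$ lies in no earlier translate, and the Gauss map of $K$ distorts area by a bounded factor.

\medskip

\noindent{\bf B.} Nivasch, Pach, and Tardos also showed that, among dense planar sets, the largest possible value of the limit in Lemma~\ref{lem_records} has order $n^{3/4}$. Let $P\subset\R^d$ have minimum distance $1$ and diameter at most $Cn^{1/d}$. Lemma~\ref{lem_upper} with $R=1/2$, for which $\alpha=1$, bounds the limit by $O(C^2n^{2/d})$ for every order. We have not determined the best exponent in this problem for $d\ge3$.

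\medskip

\noindent{\bf C.} Our proof uses that the balls are congruent. For balls with centers $p_i$ and radii $r_i$, one is led to the records of the functions $u\mapsto u\cdot p_i+r_i$ on the sphere. We do not know whether Theorem~\ref{thm_lower} remains true for radii in the interval $[1,2]$.

\end{document}
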